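\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{The extended Wilf conjecture holds\\ in every dimension $d\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a numerical semigroup with conductor $c$, set of primitive elements $P$ and left part $L$. Wilf's conjecture states that $|P||L|\ge c$. In 2018, Garc\'ia-Garc\'ia, Mar\'in-Arag\'on and Vigneron-Tenorio extended it to the submonoids of finite complement in a rational cone of any dimension $d$. We prove their conjecture for all cones of dimension $d\ge2$. The classical case $d=1$ remains open. There, our method shows that every numerical semigroup satisfies $|P||L|>c\ln 2>0.693\,c$, and that Wilf's conjecture holds as soon as $|P\cap L|\le |P|/2$.
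\end{abstract}

\begin{quote}\textit{Keywords and phrases.} Numerical semigroup; affine semigroup; $\C$-semigroup; Wilf's conjecture; monomial order; exit map.
\end{quote}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. A \emph{numerical semigroup} is a cofinite submonoid $S$ of $\N$. We always assume $S\ne\N$ and write $S^*=S\setminus\{0\}$. The \emph{multiplicity} $m$ of $S$ is the least element of $S^*$, and its \emph{conductor} $c$ is the least integer such that $c+\N\subseteq S$. The elements of $P=S^*\setminus(S^*+S^*)$ are called \emph{primitive}. They form the minimal generating set of $S$. With $L=\{s\in S\mid s<c\}$, Wilf's conjecture~\cite{W} is the inequality
\begin{equation}\label{wilf}
|P||L|\ge c.
\end{equation}
It is known for $|P|\le3$~\cite{FGH}, for $c\le 3m$~\cite{E1}, and for $|P|\ge m/3$ by Eliahou~\cite{E2}, who improved on the case $|P|\ge m/2$ of Sammartano~\cite{Sa}. See~\cite{D} for a survey. Very recently, Svoray~\cite{Sv} settled the case $|P|=4$ and showed that there are at most finitely many counterexamples, all with $c/m<2^{10^{127}}$.

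\smallskip
The problem makes sense in any dimension. Let $\C\subseteq\R^p$ be the cone spanned by finitely many vectors of $\N^p$, let $d\ge1$ be its dimension, and set $M=\C\cap\Z^p$. A \emph{$\C$-semigroup} is a submonoid $S\subseteq M$ whose set of \emph{gaps} $M\setminus S$ is finite. Again we assume $S\neq M$, and again the finite set $P=S^*\setminus(S^*+S^*)$ is its minimal generating set. Fix a monomial order $\prec$ on $\N^p$ which is \emph{admissible}, meaning that each element has finitely many predecessors. Let $F$ be the largest gap of $S$ for this order, and set
\begin{equation}\label{def A}
A=\{x\in M\mid x\preceq F\},\qquad L=S\cap A,\qquad c=|A|.
\end{equation}
Thus $c$ equals $|L|$ plus the number of gaps. For $M=\N$, these are the usual $L$ and $c$.

The \emph{extended Wilf conjecture} of Garc\'ia-Garc\'ia, Mar\'in-Arag\'on and Vigneron-Tenorio~\cite[Conjecture 14]{GMV} asserts \eqref{wilf} for all $\C$-semigroups and all admissible orders. Depending on how $F$ itself is counted, the right-hand side for $d\ge 2$ is also taken to be $c+1$. The conjecture has been verified for special families, see~\cite{GMV,CDF,BCD}. Our main result proves it, in either form, whenever $d\ge2$.

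\begin{theorem}\label{thm main}
Let $\C$ be a cone of dimension $d\ge2$. Then $|P||L|\ge c+1$ for every $\C$-semigroup and every admissible order.
\end{theorem}

We do not settle the case $d=1$, which is Wilf's original question. In that case we obtain \eqref{wilf} up to a factor $\ln 2$.

\begin{theorem}\label{thm ln2}
Every numerical semigroup satisfies
$$
|P||L|\ \ge\ \sum_{t=0}^{m-1}\frac{c+t}{m+t}\ \ge\ m+(c-m)\ln 2\ >\ c\ln 2.
$$
\end{theorem}

Earlier bounds valid for all numerical semigroups include $c\le|P||L|^2$ by D'Anna and Moscariello~\cite{DM}, and $c\le\frac12(|P|^2-|P|+2)|L|$ by Hellus, Rechenauer and Waldi~\cite{HRW}. The latter is derived from Zhai's inequality~\cite{Z}, namely $|P||L|\ge c-(|P|-2)(m-1)/2$. Svoray's theorem implies that $|P||L|/c$ is bounded away from $0$, but the constant which results from it is astronomically small.

\smallskip
For $M=\N^d$, the ratio $|P||L|/c$ in fact grows linearly with $d$.

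\begin{theorem}\label{thm linear}
If $M=\N^d$, then $|P||L|\ge dc/4$. The factor $1/4$ cannot be replaced by a constant larger than $1$.
\end{theorem}

All three results come from counting the pairs $(\ell,a)\in L\times P$ according to the point where the progression $\ell,\ell+a,\ell+2a,\dots$ leaves $A$. Counting along such progressions is an idea of Zhai~\cite{Z}, who applied it to factorizations of Ap\'ery elements. For numerical semigroups, our Proposition~\ref{prop count} is essentially contained in the identity (2.4) of~\cite{Sv}. What we add is a way to estimate this count, and a pairing of parallel lattice lines which makes up for the resulting loss when $d\ge 2$.

\subsection{Contents}

In Section~\ref{section weight}, we replace the order $\prec$ by a weight function. In Section~\ref{section exit}, we introduce the exit map, prove Theorem~\ref{thm ln2} and deduce a new case of the classical conjecture. Section~\ref{section rows} studies the partition of $M$ into rows. Theorem~\ref{thm main} is proved in Section~\ref{section main}, and Theorem~\ref{thm linear} in Section~\ref{section linear}.

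\section{The weight and the excess}\label{section weight}

From now on, $S$ is a $\C$-semigroup and $A,L,c$ are as in \eqref{def A}. We allow $d=1$ until Section~\ref{section rows}.

\begin{lemma}\label{lem weight}
There exist a linear form $\omega$ on $\R^p$ with positive coefficients and a real number $h>0$ such that $A=\{x\in M\mid \omega(x)<h\}$.
\end{lemma}
\begin{proof}
The argument is standard. The set $X=\{x\in\N^p\mid x\preceq F\}$ is finite. So is the set $Y$ of coordinatewise minimal elements of $\N^p\setminus X$, by Dickson's lemma. Extend $\prec$ to a group order on $\Z^p$. The unit vectors and the differences $y-x$, for $x\in X$ and $y\in Y$, are positive for this order. Hence no nontrivial combination of them with nonnegative rational coefficients vanishes. By Gordan's alternative, some linear form $\omega$ is positive on all of them. Set $h=\min\omega(Y)$. Then $\omega<h$ on $X$ and $\omega\ge h$ on $\N^p\setminus X$. Finally $h>0$ since $0\in X$.
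\end{proof}

We call $\omega(x)$ the \emph{weight} of $x$.

\begin{notation}
Let $u$ be an element of $S^*$ of least weight, so that $u\in P$. Write $u=mv$, where $m\ge1$ is the gcd of the coordinates of $u$. Then $v\in M$. We rescale $\omega$ and $h$ so that
$$
\omega(v)=1,\qquad \omega(u)=m.
$$
\end{notation}

If $h<m$, then no element of $M$ has its weight in $[h,m[$, for it would belong to $S^*$. Replacing $h$ by $m$ then leaves $A$ unchanged. So we may and will assume $h\ge m$. For a numerical semigroup we simply take $\omega(x)=x$ and $h=c$. In that case $v=1$, and $u=m$ is the multiplicity.

\begin{definition}
Let $I=M\setminus A$, so that $I\subseteq S$. The \emph{excess} of $s\in I$ is the number $t(s)=\omega(s)-h\ge0$.
\end{definition}

\begin{notation}
For real numbers $x,t\ge0$, we denote by $\nu(x,t)$ the number of $k\in\N$ such that $t+km<x$. Thus
$$
\nu(x,t)=\max\big(0,\lceil (x-t)/m\rceil\big).
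$$
\end{notation}

\begin{lemma}\label{lem nu}
Let $x,x',b,t\ge0$. The following hold.
\begin{itemize}
\item[\rm(i)] If $t<m\le x$, then $\nu(x,t)\ge x/(m+t)$.
\item[\rm(ii)] If $x\ge b$, then $\nu(x,t)\ge \nu(b,t)\,x/(b+m)$.
\item[\rm(iii)] If $t\ge m$, then $\nu(x+x',t)\ge\nu(x,t)+\nu(x',t)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x\ge b$, and set $i=\nu(b,t)$ and $j=\nu(x,t)$. Then $j\ge i$ and $x\le t+jm$. If $i\ge1$, it follows that
$$
\frac{j}{x}\ \ge\ \frac{j}{t+jm}\ \ge\ \frac{i}{t+im}.
$$
For $t<m$ and $b=m$ we have $i=1$, and this gives (i). In general $t+im<b+m$ when $i\ge1$. This gives (ii), the case $i=0$ being trivial.

If a term on the right of (iii) vanishes, then (iii) holds by monotonicity. Otherwise that side is at most $\lceil(x+x'-2t)/m\rceil+1\le\lceil(x+x'-t)/m\rceil$.
\end{proof}

\section{The exit map}\label{section exit}

\begin{definition}
The \emph{exit map} $\pi\colon L\times P\to I$ is given by $\pi(\ell,a)=\ell+ja$, where $j\ge1$ is the least integer such that $\ell+ja\notin A$. For $Y\subseteq\Z^p$, we set $N(Y)=|\pi^{-1}(Y)|$.
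\end{definition}

Thus $|P||L|\ge\sum_i N(Y_i)$ for any pairwise disjoint sets $Y_i$. A single factorization of $s\in I$ produces many pairs which exit in $s+\N u$.

\begin{proposition}\label{prop count}
Let $s\in I$, and write $s=\sum_{a\in P}x_a\,a$ with $x_a\in\N$. For each $a\in P$, there are at least $x_a\,\nu(\omega(a),t(s))$ elements $\ell\in L$ such that $\pi(\ell,a)\in s+\N u$. Hence
$$
N(s+\N u)\ \ge\ \sum_{a\in P}x_a\,\nu\big(\omega(a),t(s)\big).
$$
\end{proposition}
\begin{proof}
Let $1\le j\le x_a$, and let $k\in\N$ satisfy $t(s)+km<\omega(a)$. Set $\ell=s+ku-ja$. Then $\ell\in S$ since $j\le x_a$. Moreover
$$
\omega\big(\ell+(j-1)a\big)=h+t(s)+km-\omega(a)<h,
$$
whereas $\ell+ja=s+ku\in I$. Therefore $\ell\in L$ and $\pi(\ell,a)=s+ku$. The latter equality shows that $\ell$ determines $k$, and hence also $j$. So the $x_a\,\nu(\omega(a),t(s))$ choices of $(j,k)$ give distinct elements $\ell$.
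\end{proof}

Since $\sum_a x_a\,\omega(a)=\omega(s)=h+t(s)$, parts (i) and (ii) of Lemma~\ref{lem nu} yield the following.

\begin{corollary}\label{cor count}
Let $s\in I$ and $t=t(s)$.
\begin{itemize}
\item[\rm(i)] If $t<m$, then $N(s+\N u)\ge (h+t)/(m+t)$.
\item[\rm(ii)] If $s$ is a sum of primitive elements of weight at least $b\ge0$, then $N(s+\N u)\ge \nu(b,t)\,\omega(s)/(b+m)$. \hfill$\Box$
\end{itemize}
\end{corollary}

\subsection{The case of numerical semigroups}

\begin{proof}[Proof of Theorem~\ref{thm ln2}]
The sets $c+t+\N m$, for $0\le t\le m-1$, are pairwise disjoint. By Corollary~\ref{cor count}(i),
$$
|P||L|\ \ge\ \sum_{t=0}^{m-1}\frac{c+t}{m+t}\ =\ m+(c-m)\sum_{t=0}^{m-1}\frac1{m+t}.
$$
The last sum is at least $\int_m^{2m}dx/x=\ln2$. As $c\ge m$, we are done.
\end{proof}

Together with the main theorem of~\cite{E2}, the same count gives the exact inequality \eqref{wilf} in a new case.

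\begin{corollary}
Wilf's conjecture holds for all numerical semigroups such that $|P\cap L|\le|P|/2$.
\end{corollary}
\begin{proof}
By~\cite{E2}, we may assume $|P|<m/3$. Write $|P\setminus L|=\lambda|P|$, so that $\lambda\ge1/2$. Let $0\le t\le m-1$. If $c+t$ is not primitive, then every term of a factorization of $c+t$ is at most $c+t-m<c$. So the pairs provided for $c+t$ by Proposition~\ref{prop count} lie in $L\times(P\cap L)$. The other values of $t$ number at most $\lambda|P|<\lambda m/3$, and each contributes at most $c/m$ to the sum in Theorem~\ref{thm ln2}. Hence
$$
(1-\lambda)|P||L|\ =\ |P\cap L||L|\ \ge\ c\ln2-\lambda c/3\ >\ (2-\lambda)c/3\ \ge\ (1-\lambda)c.
$$
It follows that $\lambda<1$ and $|P||L|>c$.
\end{proof}

The next example shows that Proposition~\ref{prop count} alone cannot prove the classical conjecture.

\begin{example}
Let $S$ consist of the sums of $14,22,23$ and of all integers $\ge56$. This is one of the near-misses studied in~\cite{EF}. Here $m=14$, $c=56$, and each of $56,\dots,69$ has a unique factorization. The bound of Proposition~\ref{prop count} equals $5$ for $58,59,60$, equals $3$ for $66,\dots,69$, and equals $4$ for the seven other elements. These bounds add up to $55<c$.
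\end{example}

\section{Properties of rows}\label{section rows}

In this section and the next one, we assume $d\ge2$. We cut $M$ along the lines parallel to $v$. Since the coordinates of $v$ are coprime, the abelian group $\Z^p/\Z v$ is free.

\begin{definition}
A \emph{row} is a coset $y=x+\Z v$, with $x\in\Z^p$, such that the real line $x+\R v$ meets $\C$. We denote by $\gamma(y)$ the least weight of a point of $\C$ on that line, and by $\beta(y)$ the least weight of an element of $M\cap y$. The row $y$ is \emph{low} if $\gamma(y)<h$, and \emph{high} otherwise.
\end{definition}

Since $v\in\C$, the line $x+\R v$ meets $\C$ exactly in its points of weight at least $\gamma(y)$. As $\omega(v)=1$, the weights of the elements of $M\cap y$ are therefore $\beta(y),\beta(y)+1,\beta(y)+2,\dots$, and
\begin{equation}\label{beta gamma}
\gamma(y)\le\beta(y)<\gamma(y)+1.
\end{equation}
In particular, there are only finitely many low rows. The row $0=\Z v$ is low, and $\gamma(y)>0$ for all other rows. The sum of two rows is a row, and
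\begin{equation}\label{subadd}
\beta(y+y')\le\beta(y)+\beta(y').
\end{equation}
Finally, since $\C$ is a cone, for any integer $j\ge1$ a coset $y$ is a row if and only if $jy$ is one, and then
\begin{equation}\label{homog}
\gamma(jy)=j\gamma(y).
\end{equation}

\subsection{The surplus of a row}

\begin{definition}
For a row $y$, we set $n(y)=|A\cap y|$. The \emph{surplus} of $y$ is the integer $\sigma(y)=N(y)-n(y)$.
\end{definition}

The rows partition both $A$ and $I$. Hence
\begin{equation}\label{sum sigma}
|P||L|-c=\sum_y\sigma(y),
\end{equation}
where $y$ runs over all rows and almost all terms vanish. Note that
\begin{equation}\label{n ceil}
n(y)=\max\big(0,\lceil h-\beta(y)\rceil\big).
\end{equation}
If $y$ is low, then $\beta(y)<h+1$ by \eqref{beta gamma}, and so
\begin{equation}\label{n low}
n(y)<h-\beta(y)+1.
\end{equation}

\begin{lemma}\label{lem high}
All high rows have nonnegative surplus, and at least one has positive surplus.
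\end{lemma}
\begin{proof}
If $y$ is high, then $n(y)=0$ and $\sigma(y)=N(y)\ge0$. As $d\ge2$, the cone $\C$ has an extremal ray $R$ not containing $v$. This ray is rational, so it meets $S^*$. The element $a$ of least weight in $R\cap S^*$ is primitive, since two points of $\C$ with sum in $R$ both lie in $R$. Let $s=\pi(0,a)\in R$. For the same reason, $s-\varepsilon v\notin\C$ for all $\varepsilon>0$. Hence the row $y$ containing $s$ satisfies $\gamma(y)=\omega(s)\ge h$ and $N(y)\ge1$.
\end{proof}

For low rows, we bound the surpluses two at a time.

\begin{proposition}\label{prop two rows}
Let $y,y'$ be low rows, possibly equal. Then
$$
\sigma(y)+\sigma(y')\ \ge\ m-1-n(y+y').
$$
\end{proposition}
\begin{proof}
A low row contains exactly $m$ elements $s\in I$ of excess $t<m$. The corresponding sets $s+\N u$ are pairwise disjoint and contained in that row. Since $h\ge m$, Corollary~\ref{cor count}(i) gives
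$$
N(s+\N u)\ \ge\ \frac{h+t}{m+t}\ \ge\ \frac{h+m}{2m}
$$
for each of them. Hence $N(y)+N(y')\ge h+m$. On the other hand, by \eqref{n low}, \eqref{subadd} and \eqref{n ceil}, we have
$$
n(y)+n(y')\ <\ 2h-\beta(y+y')+2\ \le\ h+n(y+y')+2.
$$
Therefore $\sigma(y)+\sigma(y')>m-2-n(y+y')$. Both sides being integers, the statement follows.
\end{proof}

\subsection{Chains of rows}

A nonzero row is \emph{indivisible} if it is not of the form $jz$ with $z$ a row and $j\ge2$. Since $\Z^p/\Z v$ is free, every nonzero row is uniquely of the form $jy$ with $y$ indivisible and $j\ge1$.

\begin{notation}
For an indivisible row $y$, we denote by $k(y)$ the unique $k\in\N$ such that $k\gamma(y)<h\le(k+1)\gamma(y)$.
\end{notation}

By \eqref{homog}, the low rows among the positive multiples of $y$ are $y,2y,\dots,k(y)y$. We call this possibly empty sequence the \emph{chain} of $y$. The chains partition the set of nonzero low rows.

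\begin{corollary}\label{cor chain}
Let $y$ be an indivisible row and $k=k(y)$. Then
$$
\sum_{j=1}^{k}\sigma(jy)\ge0\qquad\text{and}\qquad
\sum_{j=0}^{k}\sigma(jy)\ge\frac{k+1}2\,\big(m-1-n(ky)\big).
$$
\end{corollary}
\begin{proof}
For the first inequality, apply Proposition~\ref{prop two rows} to $jy$ and $(k+1-j)y$, and sum over $1\le j\le k$. The sum of these two rows is high, so each lower bound equals $m-1\ge0$. For the second one, apply it to $jy$ and $(k-j)y$, and sum over $0\le j\le k$.
\end{proof}

\section{Proof of main theorem}\label{section main}

\subsection{A reduction}

The high rows and the chains contribute nonnegatively to \eqref{sum sigma}. Only the row $0$ remains, and we attach it to a suitable chain.

\begin{notation}
Let $w$ be an element of $M\setminus\Z v$ of least weight, and let $y$ be the indivisible row such that $w$ lies in a positive multiple of $y$. We set
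$$
b=\omega(w),\quad \gamma=\gamma(y),\quad k=k(y),\quad n=n(ky),\quad \Sigma=\sum_{j=0}^k\sigma(jy).
$$
We denote by $H$ the sum of the surpluses of all high rows.
\end{notation}

Applying the first inequality of Corollary~\ref{cor chain} to all chains other than that of $y$, we get $|P||L|-c\ge\Sigma+H$ from \eqref{sum sigma}. So Theorem~\ref{thm main} reduces to
\begin{equation}\label{goal}
\Sigma+H>0.
\end{equation}
We have $H\ge1$ by Lemma~\ref{lem high}, and Corollary~\ref{cor chain} gives
\begin{equation}\label{Sigma}
\Sigma\ \ge\ -(k+1)(n-m+1)/2.
\end{equation}

\subsection{Proof in cases $m=1$ and $n<m$}

\noindent\textbf{Case $m=1$.} Here $v=u\in P$, so $A\cap\Z v\subseteq L$. The pairs $(\ell,u)$ with $\ell\in A\cap\Z v$ exit in the row $0$, whence $\sigma(0)\ge0$. The first inequality of Corollary~\ref{cor chain} then gives $\Sigma\ge0$, and \eqref{goal} holds.

\medskip
\noindent\textbf{Case $n<m$.} Here $\Sigma\ge0$ by \eqref{Sigma}, and again \eqref{goal} holds.

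\subsection{Proof in case $n\ge m\ge2$}

We show that the high row $z=(k+1)y$ alone compensates for $\Sigma$. First, by \eqref{n low}, \eqref{beta gamma} and \eqref{homog}, we have $n<h-k\gamma+1\le\gamma+1$. Thus
\begin{equation}\label{gamma large}
\gamma>n-1\ge1.
\end{equation}

\begin{lemma}\label{lem w}
We have $b<\gamma+1$ and $w\in y$.
\end{lemma}
\begin{proof}
The minimality of $b$ and \eqref{beta gamma} give $b\le\beta(y)<\gamma+1$. Hence $b<2\gamma$ by \eqref{gamma large}. But for $j\ge2$, all elements of $M\cap jy$ have weight at least $2\gamma$.
\end{proof}

\begin{proposition}\label{prop z}
We have $\sigma(z)>(k+1)\,n(n-1)/(n+m)$.
\end{proposition}
\begin{proof}
For $0\le i\le m-1$, let $s_i$ be the element of $M\cap z$ of weight $\beta(z)+i$. As $z$ is high, we have $M\cap z\subseteq I$, and this set is the disjoint union of the sets $s_i+\N u$.

No term $a\in P$ of a factorization of $s_i$ lies in $\Z v$. Otherwise $s_i-a$ would be an element of $M\cap z$ of weight at most $\beta(z)+i-m<\beta(z)$. Hence all these terms have weight at least $b$. Since $\omega(s_i)\ge(k+1)\gamma$, Corollary~\ref{cor count}(ii) gives
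$$
\sigma(z)=N(z)\ \ge\ \frac{(k+1)\gamma}{b+m}\ \sum_{i=0}^{m-1}\nu\big(b,t(s_i)\big).
$$
By definition of $\nu$, the last sum is the number of elements of $M\cap z$ of excess less than $b$. These include the $n$ elements $w+x$ with $x\in A\cap ky$, because $w\in y$ and $\omega(w+x)<b+h$. Using Lemma~\ref{lem w} and then \eqref{gamma large}, we conclude that
$$
\sigma(z)\ \ge\ (k+1)\,n\,\frac{\gamma}{\gamma+m+1}\ >\ (k+1)\,n\,\frac{n-1}{n+m}.
$$
\end{proof}

We have $H\ge\sigma(z)$ by Lemma~\ref{lem high}. Hence Proposition~\ref{prop z} and \eqref{Sigma} yield
\begin{eqnarray*}
\Sigma+H &>& (k+1)\left(\frac{n(n-1)}{n+m}-\frac{n-m+1}{2}\right)\\
&=& (k+1)\,\frac{(n-1)(n-2)+(m-2)(m+1)}{2(n+m)}.
\end{eqnarray*}
The last expression is nonnegative since $n,m\ge2$. This establishes \eqref{goal} in all cases, and with it Theorem~\ref{thm main}. \hfill$\Box$

\section{Growth with the dimension}\label{section linear}

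In this section $M=\N^d$. We denote by $\mathbf e_1,\dots,\mathbf e_d$ the unit vectors, by $\omega_i$ the weight of $\mathbf e_i$, and by $x_i$ the $i$th coordinate of a vector $x$.

\begin{proof}[Proof of Theorem~\ref{thm linear}]
Let $B=I\setminus(u+I)$. Then $I$ is the disjoint union of the sets $s+\N u$ for $s\in B$, and $B$ contains all elements of $I$ of excess less than $m$. Call the index $i$ \emph{light} if $\omega_i\le m$, and \emph{heavy} otherwise. For $t\ge0$, set
$$
\varphi_i(t)=
\begin{cases}
2\omega_i/m & \text{if $i$ is light and $t<m$,}\\
0 & \text{if $i$ is light and $t\ge m$,}\\
\nu(\omega_i,t) & \text{if $i$ is heavy.}
\end{cases}
$$
We claim that, for each $i$,
\begin{equation}\label{each i}
c\ \le\ \sum_{s\in B}\varphi_i(t(s))\,s_i.
\end{equation}
Consider a line parallel to $\mathbf e_i$ which meets $A$ in $j\ge1$ points. Its first point in $I$ has $i$th coordinate $j$ and excess less than $\omega_i$. The numbers $j$ attached to these lines add up to $c$.

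\smallskip
$\bullet$ Assume $i$ is light, and let $r=\lfloor m/\omega_i\rfloor\ge m/(2\omega_i)$. The first $r$ points of the line in $I$ have excess less than $m$ and $i$th coordinate at least $j$. So they contribute at least $j$ to the sum in \eqref{each i}.

\smallskip
$\bullet$ Assume $i$ is heavy. Then $c$ is at most the sum of the $i$th coordinates of all elements of $I$ of excess less than $\omega_i$. For $s\in B$, the set $s+\N u$ contains $\nu(\omega_i,t(s))$ such elements. They all have $i$th coordinate $s_i$, because $\omega(u)<\omega_i$ forces $u_i=0$. This proves the claim.

\smallskip
Next, for all $a\in P$ and $t\ge0$, we have
\begin{equation}\label{each a}
\sum_{i=1}^d\varphi_i(t)\,a_i\ \le\ 4\,\nu(\omega(a),t).
\end{equation}
Indeed, for $t\ge m$ this follows from Lemma~\ref{lem nu}(iii). For $t<m$ we have $\varphi_i(t)\le2\omega_i/m$ for all $i$, since $\lceil\omega_i/m\rceil\le2\omega_i/m$ when $i$ is heavy. So the left-hand side is at most $2\omega(a)/m$, and Lemma~\ref{lem nu}(i) applies.

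Summing \eqref{each a} over the terms of a factorization of $s\in B$ and using Proposition~\ref{prop count}, we get $\sum_i\varphi_i(t(s))s_i\le4N(s+\N u)$. With \eqref{each i}, this yields
$$
dc\ \le\ 4\sum_{s\in B}N(s+\N u)\ =\ 4|P||L|.
$$

Finally, let $c\ge2$ and $S=\N^d\setminus\{\mathbf e_1,2\mathbf e_1,\dots,(c-1)\mathbf e_1\}$, with an admissible order in which these gaps precede $\mathbf e_2,\dots,\mathbf e_d$. Then $|A|=c$ and $L=\{0\}$. The primitive elements are the $(c+j)\mathbf e_1$ and the $\mathbf e_i+j\mathbf e_1$, for $0\le j<c$ and $2\le i\le d$. Hence $|P||L|=dc$.
\end{proof}

We end with an open problem. The \emph{generalized Wilf conjecture} of~\cite{CDF} predicts $|P||L|\ge dc$ for $M=\N^d$, where $A$ is now the set of points lying coordinatewise below some gap. That set need not be cut out by a linear form, so Theorem~\ref{thm linear} does not apply to it. Does this conjecture at least hold up to an absolute constant factor?

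\end{document}
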